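\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cW}{{\cal W}}
\newcommand{\bW}{\bar{\cal W}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cyc}{\sum_{(bce)}}
\newcommand{\pl}{\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Completeness of the Killing-Yano supersymmetries\\[1ex]
of spinning particles and black holes}

\vspace{5ex}
{\bf Abstract}
\end{center}

\noindent
{\small
New supersymmetries of a spinning particle correspond to Killing-Yano tensors if
they are required to anti-commute with the ordinary one. We remove this
requirement. In any asymptotically Schwarzschild space-time of dimension
$d\geq4$, every supersymmetry $\delta x=-i\epsilon f\psi$ is a combination of the
ordinary one and a Killing-Yano supersymmetry; a Kerr-Newman black hole has
exactly two. Up to covariantly constant tensors the same holds on compact
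Riemannian Einstein spaces, and locally in four-dimensional Einstein space-times
other than vacuum pp-waves with a non-parallel Killing vector. It fails in
general: we construct a new supersymmetry on $S^3\times S^3$ for metrics with no
Killing-Yano 2-form.}

\section{Introduction}

A black hole of mass $M$, charge $e$ and angular momentum $Ma$ has the
Kerr-Newman metric
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\,\omega_1^2+\frac{\sin^2\theta}{\rho^2}\,\omega_2^2
+\frac{\rho^2}{\Delta}\,dr^2+\rho^2d\theta^2 ,
\label{KN}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta=r^2+a^2-2Mr+e^2$,
$\omega_1=dt-a\sin^2\theta\,d\phi$ and $\omega_2=(r^2+a^2)d\phi-a\,dt$. Penrose
and Floyd \cite{PF} found that the 2-form
\begin{equation}
B=a\cos\theta\;dr\wedge\omega_1+r\sin\theta\;d\theta\wedge\omega_2
\label{KY}
\end{equation}
is a Killing-Yano tensor, meaning that $\nabla B$ is totally anti-symmetric. Its
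square gives Carter's constant \cite{C}, and it underlies the separability of the
Dirac equation \cite{CM}. Gibbons, Rietdijk and van Holten \cite{GRH,vH}
recognized in it a supersymmetry of the spinning particle. They proved that a
transformation $\delta x^a=-i\epsilon f^a{}_b\psi^b$ extends to a symmetry {\em
anti-commuting with the ordinary supersymmetry} if and only if $f$ is a
Killing-Yano tensor.

Anti-commutation is an additional assumption, which sets the symmetric part of $f$
to zero. It is kept in the later work on forms of higher rank \cite{T}, on torsion
\cite{RH} and on higher-dimensional black holes \cite{KC}, and its analogue is
built into the classification of first-order symmetries of the Dirac operator
\cite{BK}. The equations for a general $f$, called an f-symbol, were given in
\cite{GRH}. They have been examined for particular metrics, such as the
generalized Taub-NUT and Robertson-Walker families \cite{CV}. An f-symbol is also
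a generalized Killing tensor in the sense of \cite{CH}, a subject recently
revived in \cite{AKKM}, and a vector-valued Killing form in the sense of
\cite{SZ}. To our knowledge these works leave open whether the Kerr-Newman
geometry itself has a third supersymmetry of this kind.

Here we classify the supersymmetries without the additional assumption. Sections
4 and 5 treat all space-times whose curvature approaches that of a non-zero mass
at spatial infinity, in any dimension $d\geq4$ and with no field equations or
isometries. Sections 6 and 7 treat compact Riemannian Einstein spaces and,
locally, all four-dimensional Einstein space-times. In these cases Killing-Yano
and covariantly constant tensors account for every supersymmetry, apart from an
exceptional class of pp-waves which we determine. Section 8 shows that such a
result cannot hold for arbitrary metrics.

\section{Spinning particles and supercharges}

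All manifolds are smooth and connected. Our conventions are
$[\nabla_a,\nabla_b]v_c=R_{abcd}v^d$ and $R_{ac}=R_{abc}{}^b$, and $\cyc$ is the
sum over cyclic permutations of $b,c,e$. We use `parallel' for `covariantly
constant'. The lagrangian
$\frac12\dot x^2+\frac i2\psi\cdot D\psi/D\tau$, with Grassmann-odd $\psi^a$,
gives for $\Pi^a=\dot x^a$ the equations of motion
\begin{equation}
\frac{D\Pi_a}{D\tau}=\frac i2R_{abcd}\Pi^b\psi^c\psi^d,\qquad
\frac{D\psi^a}{D\tau}=0 .
\label{eom}
\end{equation}
The ordinary supercharge is $Q=\Pi\cdot\psi$. As in \cite{GRH,vH}, a {\em
supercharge} will always mean a constant of motion of the form
\begin{equation}
Q_f=f_{ab}\Pi^a\psi^b+\frac{i}{3!}\,c_{abc}\psi^a\psi^b\psi^c .
\label{Qf}
\end{equation}
By (\ref{eom}), its conservation is equivalent to
\begin{gather}
\nabla_af_{bc}+\nabla_bf_{ac}=0, \label{f}\\
\nabla_ac_{bce}=\cyc R_{adbc}f^d{}_e . \label{c}
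\end{gather}
An f-symbol is a solution of (\ref{f}) alone. We write
\begin{equation}
S_{ab}=f_{(ab)},\qquad B_{ab}=f_{[ab]},\qquad \chi=f^a{}_a,\qquad
A_{abc}=\nabla_af_{bc}=-A_{bac}.
\end{equation}
Eq.(\ref{f}) makes $S$ a Killing tensor:
\begin{equation}
\nabla_{(a}S_{bc)}=0,\qquad \nabla^aS_{ab}=-\tfrac12\nabla_b\chi .
\label{kill}
\end{equation}
The leading term of the bracket $\{Q,Q_f\}$ is proportional to
$S_{ab}\Pi^a\Pi^b$. The case solved in \cite{GRH,vH} is $S=0$, in which $B$ is a
Killing-Yano tensor and $c=-2\nabla B$ solves (\ref{c}). We denote this
supercharge by $Q_B$.

\section{Integrability conditions}

Since $\nabla_a\nabla_bf_{ce}$ is anti-symmetric in $b,c$, it equals half the
alternating sum of three commutators, as for a Killing vector. This gives
\begin{equation}
\nabla_aA_{bce}=-R_{bca}{}^df_{de}+\tfrac12\left(R_{abe}{}^df_{cd}
-R_{bce}{}^df_{ad}+R_{cae}{}^df_{bd}\right).
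\label{prol}
\end{equation}
Eq.(\ref{prol}) and eq.(\ref{int}) below are cases of the general formulae for
vector-valued Killing forms in \cite{SZ}.

The cyclic sum of (\ref{prol}), with $(dB)_{bce}=\cyc A_{bce}$, is
\begin{equation}
\nabla_a(dB)_{bce}=-\tfrac12\cyc R_{adbc}\left(S^d{}_e+3B^d{}_e\right).
\label{dB}
\end{equation}
Hence for an f-symbol eq.(\ref{c}) is equivalent to an equation in which $B$ does
not appear:
\begin{equation}
\nabla_a\Theta_{bce}=\cyc R_{adbc}S^d{}_e,\qquad \Theta=\tfrac32c+dB .
\label{Theta}
\end{equation}

Suppose that $S$ is parallel. Then $S$ and $B$ are f-symbols separately, and
(\ref{dB}) applied to $S$ shows that the right-hand side of (\ref{Theta})
vanishes. Thus $Q_f$ is the sum of $Q_B$, of $S_{ab}\Pi^a\psi^b$ and of a cubic
term given by a parallel 3-form, each conserved by itself. We then say that $Q_f$
is {\em of Killing-Yano type}. The question is whether $\nabla S$ can be non-zero.

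Two traces of (\ref{prol}) are
\begin{equation}
\begin{split}
\nabla_a\nabla_b\chi&=-R_{acbd}S^{cd}+f_{(a}{}^dR_{b)d},\\
\nabla^2S_{ab}&=-\nabla_a\nabla_b\chi+2B_{(a}{}^dR_{b)d}.
\end{split}
\label{traces}
\end{equation}
In particular $\nabla^2\chi=0$. Next, for vectors $X,Y,Z$ and for $V=X$ or $V=Y$,
eq.(\ref{prol}) reduces to
\begin{equation}
(\nabla_VA)(X,Y,Z)=-R(X,Y,V,f(\cdot,Z))-R(X,Y,Z,f(V,\cdot)).
\label{sec}
\end{equation}
Take $V=X$, $Z=Y$, so that the left-hand side is $(\nabla_X\nabla_XS)(Y,Y)$. For
$S=0$ we recover the known condition that a Killing-Yano 2-form, acting as an
infinitesimal rotation, leaves the curvature tensor invariant. For general $S$ we
learn that $\nabla_a\nabla_bS_{ce}$ and
$-R_{acb}{}^df_{de}-R_{ace}{}^df_{bd}$ agree after symmetrization in $a,b$ and in
$c,e$. Contract with $R^{acbe}+R^{aebc}$, and put $N^{de}=R^{abcd}R_{abc}{}^e$. By
the first Bianchi identity the two terms give $-\frac32N^{de}f_{de}$ and
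$+\frac32N^{de}f_{de}$. Therefore every f-symbol obeys
\begin{equation}
R^{acbe}\nabla_a\nabla_bS_{ce}=0 .
\label{scalar}
\end{equation}

Finally, we insert (\ref{sec}) in the Ricci identity for
$([\nabla_X,\nabla_Y]A)(X,Y,Z)$ and use the second Bianchi identity:
\begin{multline}
(\nabla_{f(\cdot,Z)}R)(X,Y,X,Y)-(\nabla_XR)(X,Y,Z,f(Y,\cdot))
+(\nabla_YR)(X,Y,Z,f(X,\cdot))\\
=3R(X,Y,Z,A(X,Y,\cdot))-2R(X,Y,X,A(Y,\cdot,Z))\\
+2R(X,Y,Y,A(X,\cdot,Z)).
\label{int}
\end{multline}
We also need the standard fact \cite{HM} that any Killing tensor of rank two
satisfies
\begin{equation}
\nabla\nabla\nabla S=R*\nabla S+\nabla R*S,
\label{third}
\end{equation}
where $*$ stands for a sum of contractions with constant coefficients.

\section{Supersymmetries at spatial infinity}

Let $d\geq4$, $x=(t,\vec x)$, $r=|\vec x|$ and $n=\pl_t$. The linearized
Schwarzschild field is $h_{ab}=G_{ab}\Phi$, with $\Phi=r^{3-d}$ and
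$G={\rm diag}(d-3,1,\ldots,1)$. Its linearized curvature is
\begin{equation}
R^0(X,Y,Z,V)=-\tfrac12\,G(Y\pl_X-X\pl_Y,\;V\pl_Z-Z\pl_V)\,\Phi .
\label{R0}
\end{equation}
We call a space-time {\em asymptotically Schwarzschild} if it contains a
co-ordinate region $r>r_0$, $|t|<\varepsilon r$ in which, uniformly as
$r\to\infty$,
\begin{equation}
\begin{gathered}
g-\eta=O(r^{-\delta}),\qquad \pl g=O(r^{-1-\delta}),\\
R=mR^0+o(r^{1-d}),\qquad \nabla R=m\,\pl R^0+o(r^{-d}),
\end{gathered}
\label{AF}
\end{equation}
for some $\varepsilon,\delta>0$ and $m\neq0$. Nothing is assumed elsewhere.

As is usual for Killing vectors \cite{BC}, we integrate along the rays through
the origin. The connection coefficients are integrable along them, so parallel
transport and its inverse are uniformly bounded. The sections $r={\rm const}$
are connected and have diameter $O(r)$. These two facts give a rule we use
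repeatedly: if $\nabla T=O(r^{-1-p})$ with $p>0$, the components of $T$ tend to
constants $T^\infty$, and if $T^\infty=0$ then $T=O(r^{-p})$.

Let $f$ be an f-symbol. By (\ref{prol}), $|\nabla A|\leq Cr^{-3}|f|$. Together
with $\nabla f=A$, Gronwall's inequality gives $A=O(1)$ and $f=O(r)$. Thus
$\nabla A=O(r^{-2})$, the limit $A^\infty$ exists, and
\begin{equation}
f_{bc}=x^aA^\infty_{abc}+o(r).
\end{equation}
The terms of order $r^{1-d}$ in (\ref{int}) show that $x^aA^\infty_{abc}$
satisfies (\ref{int}) in flat space with $R$ replaced by $R^0$. We first solve
this flat equation, both for linear and for constant tensors $f$.

If $q$ is a homogeneous polynomial of degree $j$ in the spatial variables, then
\begin{equation}
q(\pl)\Phi=c_j\,r^{3-d-2j}\left(q(\vec x)+r^2\times\mbox{polynomial}\right),
\qquad c_j\neq0 .
\label{hob}
\end{equation}
After multiplication by $r^{d+3}$ the flat equation is therefore a polynomial
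identity. We evaluate it at $x=(t,k)$, with $k\neq0$ a complex spatial vector
such that $k\cdot k=0$. The right-hand side of (\ref{int}) drops out, and on the
left $\pl$ is replaced by $k$. The vector $P=(k\cdot X)Y-(k\cdot Y)X$ ranges over
all of $k^\perp\subset{\mathbb C}^d$, and we obtain
\begin{equation}
f(k,Z)\,G(P,P)+f(P,k)\,G(P,Z)=(k\cdot Z)\,G(P,f(P,\cdot)).
\label{symbol}
\end{equation}
Taking $Z=P$ gives $f(P,k)=-f(k,P)$ on $k^\perp$. If this linear form were not
zero, (\ref{symbol}) with $Z\in k^\perp$ would force $G$ to have rank at most one
on $k^\perp$. Its rank there is $d-2\geq2$. Consequently
\begin{equation}
f(k,\cdot)=\alpha k,\qquad f(\cdot,k)=\alpha'k,\qquad
G(P,f(P,\cdot))=\alpha\,G(P,P).
\label{alg}
\end{equation}

Let $f$ be constant. The vectors $k$ form a connected set spanning the spatial
directions, so the eigenvalues $\alpha,\alpha'$ do not depend on $k$, and
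$f=\alpha\eta+\beta\,n\otimes n$. The last equation (\ref{alg}) gives $\beta=0$.
Thus the constant solutions are the multiples of $\eta$.

Let $f_{bc}=x^aA^\infty_{abc}$. The coefficient of $t$ in (\ref{symbol}) shows, by
the same argument, that $A^\infty(n,\cdot,\cdot)$ is a multiple of $\eta$. It
vanishes because $A^\infty(n,n,n)=0$. There remains $f=A^\infty(k,\cdot,\cdot)$,
for which $\alpha=0$, and (\ref{alg}) reads
\begin{equation}
A^\infty(k,\vec P,\vec P)-(d-3)P^0A^\infty(k,\vec P,n)=0 .
\end{equation}
Here $P^0$ is arbitrary. For real $\vec P\neq0$ the admissible $k$ span the
spatial complement of $\vec P$, and $A^\infty(\vec P,\vec P,\cdot)=0$. Hence
$A^\infty(\cdot,\vec P,n)=0$ and $A^\infty(\cdot,\vec P,\vec P)=0$. In other
words, $A^\infty$ is a spatial 3-form.

It follows that $\nabla_aS_{bc}=A_{a(bc)}$ tends to zero. Since
$\nabla\nabla S=O(r^{-2})$, we have $\nabla S=O(r^{-1})$ and $S=O(\log r)$. Then
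(\ref{third}) gives $\nabla\nabla\nabla S=O(r^{-7/2})$, so that
$\nabla S=O(r^{-3/2})$ and $S^\infty$ exists. Using (\ref{third}) once more,
\begin{equation}
\nabla\nabla\nabla S=O(r^{-d}),\qquad \nabla\nabla S=O(r^{1-d}),\qquad
\nabla S=O(r^{2-d}).
\end{equation}
By the Arzel\`a-Ascoli theorem, a subsequence of the fields
$j^{d-2}(\nabla_aS_{bc})(jx)$, $j\to\infty$, converges with its first derivatives
on compact subsets of the cone $|t|<\varepsilon r$. The limit $T_{abc}$ is
$O(r^{2-d})$. The Killing equation, the Ricci identity and (\ref{scalar}) become
\begin{gather}
T_{(abc)}=0,\qquad
\pl_aT_{bcd}-\pl_bT_{acd}=m\left(R^0_{abc}{}^eS^\infty_{ed}
+R^0_{abd}{}^eS^\infty_{ce}\right), \label{T1}\\
R^{0\,acbd}\,\pl_aT_{bcd}=0 . \label{T2}
\end{gather}

Let $\Gamma^e_{ab}$ be the linearized connection of $h$. The second equation
(\ref{T1}) says that
$T_{abc}=\pl_a\sigma_{bc}-2m\Gamma^e_{a(b}S^\infty_{c)e}$ for a symmetric
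$\sigma$, and the first becomes
$\pl_{(a}\sigma_{bc)}=2m\Gamma^e_{(ab}S^\infty_{c)e}$. Contract all three indices,
in the sense of distributions, with the operator $P=Y\pl_X-X\pl_Y$. As
$P\cdot\pl=0$, all that remains is
\begin{equation}
S^\infty(\pl,P)\,G(P,P)\,\Phi=0 .
\end{equation}
By (\ref{hob}), $S^\infty(k,P)=0$ for all $P\in k^\perp$. As before, this means
$S^\infty=\alpha\eta+\beta\,n\otimes n$.

The Killing equation cannot exclude $\beta$, since the square of a stationary
Killing vector has this form. It is excluded by (\ref{T2}). Put
$F_{ab}=\pl_{[a}h_{b]0}$, so that $\pl_aF_{bc}=-R^0_{bca0}$. Then
\begin{equation}
T_{abc}=m\beta\,(F_{ab}n_c+F_{ac}n_b)
\end{equation}
solves (\ref{T1}). It is the only decaying solution, because two solutions differ
by the gradient of a flat Killing tensor, which is a polynomial. With the first
Bianchi identity, (\ref{T2}) now gives
\begin{equation}
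0=-\tfrac32\,m\beta\,R^0_{abc0}R^{0\,abc}{}_0
=3m\beta\sum_{i,j}\left(R^0_{0i0j}\right)^2 ,
\end{equation}
and $\beta=0$.

Thus the Killing tensor $S-\alpha g$ and its first two derivatives vanish at
infinity, and $\nu(\rho)=\sup_{r\geq\rho}(|S-\alpha g|+r|\nabla S|)$ is finite.
Three integrations of (\ref{third}) from infinity give
$\nu(\rho)\leq C\nu(\rho)/\rho$, with $C$ independent of $\rho$. So $S=\alpha g$
for large $r$, and then everywhere, since (\ref{third}) is a closed linear system
along any curve.

We can also count the Killing-Yano tensors $B=f-\alpha g$. Suppose $A^\infty=0$.
Then $A=O(r^{-1})$ and $B=O(\log r)$, which (\ref{prol}) improves to
$A=O(r^{-3/2})$. So $B^\infty$ exists. The terms of order $r^{-d}$ in (\ref{int})
make it a constant solution of the flat equation, hence a multiple of $\eta$,
hence zero. Two integrations of (\ref{prol}) from infinity give $B=0$ in the same
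way as above. Therefore $B$ is determined by the spatial 3-form $A^\infty$.

Lastly, $R^0$ is diagonal on the 2-forms of a spherical orthonormal frame, with
non-zero eigenvalues. The curvature is thus an invertible map of 2-forms at large
$r$, and the holonomy algebra is all of $so(1,d-1)$. There is no parallel 3-form,
so $c$ is determined by $f$. We have proved the following.

{\em In an asymptotically Schwarzschild space-time of dimension $d\geq4$, every
f-symbol is $\alpha g+B$ and every supercharge is $\alpha Q+Q_B$, with $\alpha$
constant and $B$ a Killing-Yano tensor. There are at most $1+\binom{d-1}{3}$
linearly independent supercharges.}

\section{Kerr-Newman geometry}

In the cartesian co-ordinates associated with $(r,\theta,\phi)$, the metric
(\ref{KN}) is
\begin{equation}
\eta+\frac{2M}{r}\,(dt^2+dr^2)+O(r^{-2}),
\end{equation}
and each derivative of the remainder gains a power of $1/r$. The second term is
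gauge equivalent to $2Mh$, so (\ref{AF}) holds with $m=2M$. For $d=4$ the bound is
two. {\em Hence for $M\neq0$ the supercharges of the Kerr-Newman geometry are
exactly the linear combinations of $Q$ and of the charge $Q_B$ of the tensor
(\ref{KY}).}

No other asymptotically Schwarzschild space-time in four dimensions has more,
whatever its matter content. The bound is attained in every dimension by the
Schwarzschild-Tangherlini metric. Indeed, each of the $\binom{d-1}{3}$
Killing-Yano 2-forms of the unit sphere $S^{d-2}$, multiplied by the cube of the
area radius, is a Killing-Yano tensor of that space-time.

\section{Einstein spaces}

We now drop the asymptotic condition and assume $R_{ab}=(d-1)\lambda g_{ab}$ with
$\lambda$ constant. Eq.(\ref{traces}) gives
\begin{equation}
\nabla^2S_{ab}=-\nabla_a\nabla_b\chi,\qquad \nabla^2\chi=0 .
\label{lap}
\end{equation}
On a compact Riemannian manifold without boundary, $\chi$ is then constant and
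$\int|\nabla S|^2=0$. {\em Thus on a compact Riemannian Einstein space of any
dimension every supercharge is of Killing-Yano type.}

In a four-dimensional space-time a local argument is possible. Let $W$ be the
Weyl tensor, $W^*_{abcd}=\frac12\epsilon_{cd}{}^{ef}W_{abef}$ and $\cW=W+iW^*$.
The tensor $\cW$ is trace-free, divergence-free and obeys both Bianchi
identities. Let $\Lambda^+$ be the eigenspace of the Hodge operator on complex
2-forms in which $\cW$ takes its values, and $\Lambda^-$ its conjugate.

We recall some spinor algebra \cite{PR}. Elements of $\Lambda^+$ and $\Lambda^-$
commute as matrices, and their products identify $\Lambda^+\otimes\Lambda^-$ with
the trace-free symmetric tensors. The square of a real null vector is a multiple
of $\zeta\bar\zeta$, with $\zeta\in\Lambda^+$ null. The map
$s_{ab}\mapsto\cW_{acbd}s^{cd}$ acts on the factor $\Lambda^+$ only, as the
symmetric trace-free operator $\frac12\cW_{ab}{}^{cd}$. We call this operator
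$\cW$ as well, and set $L=4\lambda-\cW$. It commutes with $\bar L$, which acts on
$\Lambda^-$.

Define
\begin{equation}
s=S-\tfrac14\chi g,\qquad z_a=\nabla_a\chi-\tfrac i6\,\epsilon_a{}^{bce}\Theta_{bce}.
\end{equation}
The first equation (\ref{traces}) and the dual of (\ref{Theta}) combine into
\begin{equation}
\nabla_az_b=4\lambda s_{ab}-\cW_{acbd}s^{cd}=(Ls)_{ab}.
\label{z}
\end{equation}
We contract the Ricci identity for $[\nabla_m,\nabla_a]z_b$ with an arbitrary
$\omega^{ma}\in\Lambda^-$. The derivative of the curvature drops out, because
$\omega^{ma}\nabla_m\cW_{acbd}=-\frac12\omega^{ma}\nabla_c\cW_{mabd}=0$. This
leaves
\begin{equation}
\tfrac12\omega^{ma}\bW_{mabd}z^d+2\lambda\,\omega_{bd}z^d
=8\lambda\,\omega^{ma}\nabla_ms_{ab}-2E_{mcbd}\nabla^mS^{cd},
\label{ric}
\end{equation}
where $E_{mcbd}=\omega_m{}^a\cW_{acbd}$ is symmetric in $m,c$. Contract the
identity $E_{cmbd}+E_{cbdm}+E_{cdmb}=0$ with $\nabla^mS^{cd}$. By the Killing
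equation the third term is twice the first, so
\begin{equation}
3E_{mcbd}\nabla^mS^{cd}=\omega_b{}^ay_a,\qquad y_a=\cW_{acmd}\nabla^mS^{cd}.
\end{equation}
In terms of $C_{mab}=\nabla_mS_{ab}-\nabla_aS_{mb}$, eq.(\ref{ric}) becomes
\begin{equation}
4\lambda\,\omega^{ma}C_{mab}=\tfrac12\omega^{ma}\bW_{mabd}z^d+\omega_{bd}w^d,
\qquad w=2\lambda z+\tfrac23y-2\lambda\,d\chi .
\label{ric2}
\end{equation}
By (\ref{kill}), $C_{mb}{}^b=\frac32\nabla_m\chi$ and
$C_{m(ab)}=\frac32\nabla_mS_{ab}$. Also $C_{[mab]}=0$. Choose
$\omega_{ma}=g_{em}g_{b'a}-g_{ea}g_{b'm}\pm i\epsilon_{eb'ma}$, with the sign
belonging to $\Lambda^-$, and contract $b'$ with $b$. The result is
$12\lambda\,d\chi=-3w$, that is
\begin{equation}
y=-3\lambda\,(z+d\chi).
\label{y}
\end{equation}
Eq.(\ref{ric2}) and its conjugate now give
\begin{equation}
8\lambda\,C_{mab}=\bW_{mabd}z^d+\cW_{mabd}\bar z^d
-4\lambda\left(g_{mb}\nabla_a\chi-g_{ab}\nabla_m\chi\right).
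\label{key}
\end{equation}

For the rest of this section let $\lambda\neq0$, and suppose that $\nabla S\neq0$
on an open set. Since $d\chi={\rm Re}\,z$, eq.(\ref{key}) shows that $z\neq0$
there. Contracting (\ref{key}) with $\cW_e{}^{bma}$ gives $64\lambda y=-I\bar z$,
where $I=\cW_{abcd}\cW^{abcd}$. Comparison with (\ref{y}) yields
\begin{equation}
z=\kappa\bar z,\qquad \kappa=\frac13\left(\frac{I}{96\lambda^2}-1\right).
\label{kappa}
\end{equation}
Next we symmetrize (\ref{key}) in $a,b$ and take the divergence on $m$. With
(\ref{lap}) and (\ref{z}) this gives
$8\lambda\nabla\nabla\chi=\bW Ls+\cW\bar Ls$. Since
$2\nabla\nabla\chi=(L+\bar L)s$, it reduces to
\begin{equation}
L\bar Ls=0 .
\label{LL}
\end{equation}

By (\ref{kappa}), $z$ is a complex multiple of a real vector $l$, and
differentiation gives $(L-\kappa\bar L)s=d\kappa\otimes\bar z$. This tensor is
symmetric and trace-free. Where it is non-zero it is therefore a multiple of
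$l\otimes l$ with $l$ null, hence of some $\zeta\bar\zeta$. By (\ref{LL}) it is
annihilated by $L\bar L$, so $L\zeta=0$. In all cases
$L(L-\kappa\bar L)s=0$, and thus $L^2s=0$.

The tensor $\nabla z=Ls$ cannot vanish on an open set, because a parallel vector
is annihilated by the Ricci tensor. Restrict to the set where it is non-zero. We
have shown that it lies in $(\ker L\cap{\rm im}\,L)\otimes\ker\bar L$. As
${\rm tr}\,L=12\lambda\neq0$, the operator $L$ has eigenvalues $0,0,12\lambda$
and a one-dimensional kernel, which is null since $L$ is symmetric. Hence
$\nabla z=b\,k\otimes k$ for a real null vector $k$.

The curvature acts on $\Lambda^+$ as $3\lambda-\frac12L$, with eigenvalues
$\pm3\lambda$, so it is invertible on 2-forms. The Ricci identity for $z$ gives
$R_{mabd}k^bz^d=0$, and therefore $z$ is proportional to $k$. The same identity
then gives $R_{mabd}X^bz^d=0$ for every $X\perp k$, which contradicts
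invertibility.

{\em We conclude that in a four-dimensional Einstein space-time with non-zero
cosmological constant every supercharge is of Killing-Yano type.}

\section{Vacuum space-times}

For $\lambda=0$ there are exceptions. If $k$ is a parallel null vector, so that
the metric is a pp-wave, and $\xi$ is a Killing vector, then
\begin{equation}
f_{ab}=\xi_ak_b,\qquad c_{bce}=-\cyc(\nabla_b\xi_c)\,k_e
\label{pp}
\end{equation}
solve (\ref{f}) and (\ref{c}), and $\nabla S\neq0$ wherever $\nabla\xi\neq0$. We
show that no other vacuum geometry is exceptional.

We work in a small open set on which $\nabla S\neq0$, the Petrov type is constant,
and each field used below vanishes either identically or nowhere. The union of
such sets is dense in the set where $\nabla S\neq0$. Flat space has both vectors
$k$ and $\xi$, so we assume $W\neq0$. The first step is to show that the metric is
a pp-wave.

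Let $z\neq0$. The two curvature terms in (\ref{key}) have opposite duality, so
$\bW_{mabd}z^d=0$. In spinor language this says that the Weyl spinor is of type N,
with principal spinor $o_A$, and that $z_{BB'}=\pi_B\bar o_{B'}$. Eq.(\ref{z})
then implies
\begin{equation}
o^B\nabla_a(\pi_B\bar o_{B'})=0 .
\end{equation}
If $o^B\pi_B\neq0$, it follows that $\nabla_a\bar o$ is proportional to $\bar o$.
If $o^B\pi_B=0$, then $\pi$ is proportional to $o$ and $o^B\nabla_ao_B=0$. In
both cases $k=o\bar o$ is recurrent. Since $R_{abcd}k^d=0$, it can be rescaled to
a parallel vector.

Let $z=0$. Then $\chi$ is constant, $s$ is a non-parallel Killing tensor,
$\nabla^2s=0$, and $s\in K\otimes\bar K$ with $K=\ker\cW\subset\Lambda^+$. The
space $K$ is zero for types II and D. Otherwise it can only be a non-null line
(type I), a null line (type III) or the plane orthogonal to a null line (type N).
In each case it is orthogonal to a null element of $\Lambda^+$. If $k$ is the
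corresponding real null vector, this means that
\begin{equation}
s_{ab}=p\,(2\gamma_{ab}-g_{ab})+k_{(a}\xi_{b)},\qquad k\cdot\xi=0,
\label{sform}
\end{equation}
where $\gamma$ projects on a space-like plane orthogonal to $k$. For type III,
$p=0$ and $\xi$ is proportional to $k$. There are three possibilities.

If $p=0$ and $\xi$ is proportional to $k$, then $s=\pm l\otimes l$ and $l$ is a
Killing vector. In vacuum $\nabla^2l=0$, so $\nabla^2s=0$ says that the real
2-form $\nabla l$ has zero square as a matrix. Its image is then totally null, so
its rank is at most one, and it vanishes. This contradicts $\nabla s\neq0$, and
it excludes type III.

If $p=0$ and $\xi$ is not proportional to $k$, the conservation of
$(k\cdot\dot x)(\xi\cdot\dot x)$ along geodesics shows that $k\cdot X$ divides the
polynomial $X\cdot\nabla_Xk$. Hence
\begin{equation}
X\cdot\nabla_Xk=0\qquad\mbox{for all }X\perp k .
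\label{kundt}
\end{equation}

If $p\neq0$, a null rotation of the plane makes $\xi$ proportional to $k$. Let $e$
be any unit vector in the plane and $l$ its second null normal. The components
$(k,k,e)$, $(k,k,l)$ and $(k,e,e)$ of the Killing equation give in turn
$e\cdot\nabla_kk=0$, $\nabla_kp=0$ and $e\cdot\nabla_ek=0$. So (\ref{kundt}) holds
again.

By (\ref{kundt}), $k$ is geodesic, shear-free and non-expanding, and by the
Raychaudhuri equation it is twist-free. The Goldberg-Sachs theorem makes it a
repeated principal null direction, which excludes type I. By Kundt's
classification \cite{K}, a type N vacuum metric with such a principal direction
is locally either a pp-wave or
\begin{equation}
ds^2=dx^2+dy^2-2x^2du\,dv+\left(x^2v^2+xU(u,x,y)\right)du^2,\qquad k\propto\pl_v .
\label{kw}
\end{equation}
The geodesics of (\ref{kw}) satisfy
\begin{equation}
\ddot x=-2x\dot u\dot v+(\ldots)\dot u^2,\qquad \ddot y=(\ldots)\dot u^2,\qquad
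\ddot u=-\frac{2}{x}\,\dot x\dot u-v\dot u^2,
\end{equation}
where the omitted coefficients are not needed. By (\ref{sform}), the quadratic
form of $s+pg$ is
\begin{equation}
J=2p\,(\dot x^2+\dot y^2)+(a_1\dot x+a_2\dot y)\,\dot u+b\,\dot u^2 ,
\end{equation}
and the Killing equation says that $\dot J$ equals $\dot p$ times the squared
velocity. The terms without $\dot u$ give $p=p(u)$. Those in
$\dot u\dot v\dot x$, $\dot u\dot v\dot y$ and $\dot u\dot x^2$ give
\begin{equation}
\pl_va_1=8px,\qquad \pl_va_2=0,\qquad \pl_xa_1-\frac{2a_1}{x}=-p' .
\end{equation}
The $v$-derivative of the last equation is $-8p=0$. With $p=0$, the terms in
$\dot u^2\dot v$, $\dot u^2\dot x$ and $\dot u^2\dot y$ are
\begin{equation}
\pl_vb=2xa_1,\qquad (\pl_u-v)a_1+\pl_xb-\frac{4b}{x}=0,\qquad
(\pl_u-v)a_2+\pl_yb=0 .
\end{equation}
The $v$-derivatives of the last two give $-3a_1=0$ and then $a_2=0$. Finally the
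$\dot u^3$ term is $(\pl_u-2v)b=0$ with $\pl_vb=0$, so $b=0$. Thus $s=0$, and
(\ref{kw}) is excluded.

The metric is therefore a pp-wave, $dx^2+dy^2-2du\,dv+U(u,x,y)du^2$. Here $k=du$
is parallel, and for $e^i=dx,dy$ the tensor $\nabla e^i$ is a multiple of
$k\otimes k$. Suppose all Killing vectors were parallel. As $W\neq0$, they would
be constant multiples of $k$. Now $f(\cdot,k)$ is a Killing vector, so it vanishes
after we subtract a constant multiple of $g$ from $f$. The $f(\cdot,e^i)$ are then
Killing vectors, and they vanish after we subtract constant multiples of the
parallel forms $k\wedge e^i$. What remains is $\xi\otimes k$ with $\xi$ a Killing
vector. So $f$ would be parallel, contrary to assumption. This completes the
four-dimensional classification.

{\em For any supercharge of a four-dimensional vacuum space-time, the set where
$\nabla S\neq0$ has a dense open subset on which the metric is locally a pp-wave,
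possibly flat, with a non-parallel Killing vector. Conversely, every such pp-wave
has a supercharge (\ref{pp}) that is not of Killing-Yano type.}

In particular, all supercharges are of Killing-Yano type if the Weyl tensor is of
type I, II, D or III on a dense set.

\section{Supersymmetry without Killing-Yano tensors}

The exceptions (\ref{pp}) are products of $k\cdot\psi$ with the charge of a
Killing vector. We now give an example of a different nature, which also shows
that compactness alone is not enough in section 6.

Take two copies of euclidean ${\mathbb R}^3$, with elements $X$ and $X'$, and
declare them orthogonal. For $\mu>0$ the brackets
\begin{equation}
[X,Y]=X\times Y,\qquad [X,Y']=(X\times Y)',\qquad [X',Y']=\mu\,X\times Y
\end{equation}
define $su(2)\oplus su(2)$, and we obtain a left-invariant metric on
$S^3\times S^3$. The family contains the product metric ($\mu=1$) and the nearly
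K\"ahler metric ($\mu=\frac13$), whose fundamental form is a well-known
Killing-Yano tensor \cite{Se}. The Koszul formula gives
\begin{equation}
\begin{aligned}
\nabla_XY&=\tfrac12\,X\times Y, &\qquad \nabla_XY'&=(1-\tfrac\mu2)(X\times Y)',\\
\nabla_{X'}Y&=\tfrac\mu2\,(X\times Y)', & \nabla_{X'}Y'&=\tfrac\mu2\,X\times Y .
\end{aligned}
\label{conn}
\end{equation}
Define $f(x,y)=g(fx,y)$ by
\begin{equation}
fX=(2\mu-1)X',\qquad fX'=\mu X .
\label{fex}
\end{equation}
With $q=\frac12(1-\mu)$ we find
\begin{equation}
\begin{gathered}
(\nabla_Xf)Y=q(2\mu-1)(X\times Y)',\qquad (\nabla_{X'}f)Y'=q\mu\,(X\times Y)',\\
(\nabla_Xf)Y'=-(\nabla_{Y'}f)X=-q\mu\,X\times Y .
\end{gathered}
\end{equation}
Hence $f$ is an f-symbol. Its symmetric part is $\frac12(3\mu-1)\sigma$, where
$\sigma$ exchanges $X$ and $X'$.

It remains to solve (\ref{Theta}). For
$\cR(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, eq.(\ref{conn}) gives
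\begin{equation}
\begin{aligned}
\cR(X,Y)Z&=-\tfrac14(X\times Y)\times Z,\\
\cR(X',Y')Z'&=(\tfrac34\mu^2-\mu)\big((X\times Y)\times Z\big)',\\
\cR(X,Y')Z&=\tfrac\mu4\big(Y\times(X\times Z)-\mu X\times(Y\times Z)\big)',\\
\cR(X,Y')Z'&=\tfrac\mu4\big(\mu Y\times(X\times Z)-X\times(Y\times Z)\big).
\end{aligned}
\label{curv}
\end{equation}
With $\sigma$ in place of $S$, the right-hand side of (\ref{Theta}) evaluated on
$(x;y,z,v)$ is $g(x,{\cal V}(y,z,v))$, where ${\cal V}$ is the cyclic sum of
$\cR(y,z)\sigma v$. By the Jacobi identity, ${\cal V}$ vanishes if all or none of
its arguments are primed, and
\begin{equation}
\begin{aligned}
{\cal V}(Y,Z,V')&=\tfrac14(2\mu+1)(\mu-1)\,(Y\times Z)\times V,\\
{\cal V}(Y',Z',V)&=\tfrac54\mu(\mu-1)\big((Y\times Z)\times V\big)' .
\end{aligned}
\end{equation}
Let $\Theta_0$ be the invariant 3-form equal to $\alpha\det(Y,Z,V)$ when exactly
one argument is primed, to $\beta\det(Y,Z,V)$ when all three are, and to zero
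otherwise. Up to permutations, the only non-zero components of its derivative are
\begin{equation}
\begin{aligned}
(\nabla_X\Theta_0)(Y,Z,V')&=\tfrac12\alpha(1-\mu)\;X\cdot\big((Y\times Z)\times V\big),\\
(\nabla_{X'}\Theta_0)(Y',Z',V)&=\tfrac12\mu(\beta-\alpha)\;X\cdot\big((Y\times Z)\times V\big).
\end{aligned}
\end{equation}
So $\Theta=\frac12(3\mu-1)\Theta_0$ solves (\ref{Theta}) for
$\alpha=-\frac12(2\mu+1)$ and $\beta=\frac32(\mu-2)$. The charge (\ref{Qf}) with
$c=\frac23(\Theta-dB)$ is conserved.

Now let $\mu\neq\frac13,1$, and let $\hat B$ be a Killing-Yano 2-form on an open
set, not necessarily invariant. By section 3 it preserves the curvature tensor at
each point. From (\ref{curv}), the Ricci eigenvalues on the two copies of
${\mathbb R}^3$ are $\frac12(1+\mu^2)$ and $2\mu-\mu^2$. Their difference is
$\frac12(3\mu-1)(\mu-1)\neq0$, so $\hat B$ rotates each copy separately. It also
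preserves $R(X,Y',X,Y')=\frac14\mu^2|X\times Y|^2$, so the two rotations agree:
$\hat BX=\xi\times X$ and $\hat BX'=(\xi\times X)'$, for a function $\xi$ with
values in ${\mathbb R}^3$. The unprimed component of the Killing-Yano equation
$(\nabla_{X'}\hat B)X'=0$ is $\frac\mu2X\times(\xi\times X)=0$. Hence $\xi=0$.

{\em For $\mu>0$, $\mu\neq\frac13,1$, these compact manifolds thus have no
Killing-Yano 2-form, even locally, and yet the spinning particle has the new
supersymmetry (\ref{fex}).} Its anti-symmetric part is non-zero, so it is not of
Killing-Yano type.

\section{Quantum theory}

In the quantum theory $Q$ becomes the Dirac operator $D=\gamma^a\nabla_a$, with
$\{\gamma^a,\gamma^b\}=2g^{ab}$. The hamiltonian is proportional to $D^2$, which
differs from $\nabla^2$ by a scalar function. A conserved charge need only commute
with $D^2$. Consider
\begin{equation}
{\cal Q}=f^a{}_b\gamma^b\nabla_a+V,
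\label{op}
\end{equation}
with $V$ an arbitrary matrix-valued function. The second-order terms of
$[D^2,{\cal Q}]=0$ give (\ref{f}). The first-order terms then give
\begin{equation}
2\nabla_aV+\tfrac12f^d{}_eR_{adbc}\gamma^e\gamma^b\gamma^c
+\left(\nabla^2f_{ab}+R_a{}^df_{db}\right)\gamma^b=0 .
\end{equation}
If we write the 3-form part of $V$ as $-\frac1{12}c_{abc}\gamma^{abc}$, the
3-form part of this equation is (\ref{c}). Thus the restrictions on $f$ found in
sections 4 to 7 apply to the operators (\ref{op}) as well.

In an asymptotically Schwarzschild space-time we have $f=\alpha g+B$. The operator
\begin{equation}
{\cal Q}_B=B^a{}_b\gamma^b\nabla_a+\tfrac16(\nabla_aB_{bc})\gamma^{abc}
\end{equation}
anti-commutes with $D$ \cite{CM,BK}. So ${\cal Q}-\alpha D-{\cal Q}_B$ is of order
zero and commutes with $D^2$, which makes it a parallel matrix. For the
Kerr-Newman geometry, the operators (\ref{op}) commuting with $D^2$ are therefore
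spanned by $1$, $\gamma_5$, the Dirac operator and the operator of Carter and
McLenaghan.

\end{document}
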